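# Optimal stable charging of a multilevel quantum battery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charging process is stable if the stored energy does not flow back when the fields act for longer, or more strongly, than planned. We determine how fast $M$ quanta can be stored stably in a ladder of levels whose drive has norm at most $\hbar\Omega_{\max}$. We construct resonant fields for which the dynamics is exactly solvable at every drive strength. For every $M$ and every duration $\tau\ge(M-1)/\Omega_{\max}$, their worst-case error is within a factor of four of the best that any protocol can achieve, even with ancillas, measurements and feedback. The factor tends to one when $\Omega_{\max}\tau/M\to\infty$. This gives the optimal time for an error $e^{-L}$, uniformly in $M$. It is $\Omega_{\max}\tau\simeq M+(3L/4)^{2/3}M^{1/3}$ for $1\ll L\ll M$, and $\Omega_{\max}\tau\simeq L/2$ for $L\gg M$. A large battery can therefore be charged stably at the quantum speed limit.

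---

*Introduction –* A quantum battery stores work that can be recovered by a unitary operation, known as ergotropy [1,2]. Coherent fields inject it quickly, but they also take it back if the pulse area is too large. Santos *et al.* proposed to prevent this backflow by charging through a dark state [3]. Hu *et al.* realized the idea in a transmon qutrit [4], choosing the fields by the quantum adiabatic brachistochrone (QAB) [5]. The QAB minimizes an adiabaticity functional rather than the charging error. Keeping its error below $\epsilon$ takes a time of order $\epsilon^{-1/2}$.

Later work improved qutrit charging by frequency modulation, fast pulses and counterdiabatic fields [6–8], and stabilized two-level batteries by a chirp [9]. For longer ladders there are robust adiabatic schemes [10] and shaped multistate pulses [11], without matching lower bounds on the time. Time-optimal transfers [12,13], on the other hand, assume a calibrated drive.

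The optimal stable process is known for a single quantum. The Chebyshev response of fixed-point quantum search [14] gives a worst-case success probability $\tanh^2A$ at pulse area $A$, which the Allen–Eberly pulse attains [15]. Applied to a ladder driven as a spin $N/2$ [16], this pulse fills the battery with probability $\tanh^{2N}(A/N)$, so it needs $A\simeq\frac N2\ln(4N/\epsilon)$. Its guaranteed mean charge is below $0.6A$ quanta, whatever $N$ is.

In this paper we treat an arbitrary number of quanta. We give explicit fields, compute their worst-case error exactly, and prove a matching bound for all protocols. The fields store $(1-o(1))A$ quanta. We first consider an unbounded ladder, and then show that a finite one suffices if it has either some spare levels or a detector on its top level. All results are analytical and are proved in the Supplemental Material.

*The ladder battery –* The battery has levels $|n\rangle$, $0\le n\le N\le\infty$, with energies $0=E_0<E_1<\cdots$. It starts in $|0\rangle$. In the rotating-wave approximation the drive is

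$$H(t)=\hbar\sum_{n\ge1}\Omega_n(t)\,|n\rangle\langle n-1|+\text{h.c.},\qquad \|H(t)\|\le\hbar\Omega_{\max}.\tag{1}$$

The operator norm is a standard measure of charging resources [8,17]. For a qutrit, Eq. (1) is exactly the constraint $|\Omega_1|^2+|\Omega_2|^2\le\Omega_{\max}^2$ of Ref. [4]. We set $\hbar=\Omega_{\max}=1$ and write $A=\Omega_{\max}\tau$ for the duration.

Playing the same pulse shapes over a time $\lambda\tau$ is equivalent to replacing $H$ by $\lambda H$. Let $P_M(\lambda)$ be the probability that the battery then holds at least $M$ quanta. The error of a stable process is

$$\epsilon=\sup_{\lambda\ge1}\,[1-P_M(\lambda)].\tag{2}$$

Thus the charging curve must stay high for all durations beyond $\tau$, which is the plateau sought in Refs. [3,4,8]. For a pure final state, the ergotropy is then at least $(1-\epsilon)E_M$.

As a benchmark we use the infimum $\epsilon_*(M,A)$ of Eq. (2) over a wide class of protocols. The ladder may have any length and may be joined to an arbitrary quantum controller. The drive $\lambda H$ may act on both systems, provided that $\|H\|\le1$ and that it changes $n$ by one. Any $\lambda$-independent unitary that conserves $n$ is free and instantaneous. Limits of such protocols are also allowed. The class includes arbitrary chirps, composite pulses, energy measurements, continuous monitoring and feedback.

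*Optimal charging process –* The fields are generated by Schur's algorithm [18]. For $t>0$, define

$$f_0(z)=\exp\Big(-2t\,\frac{1-z}{1+z}\Big),\qquad \alpha_n=f_n(0),\qquad f_{n+1}=\frac1z\,\frac{f_n-\alpha_n}{1-\alpha_nf_n},\tag{3}$$

$$\eta_{-1}=\eta_0=1,\qquad \eta_{n+1}=\eta_{n-1}\,\frac{1-\alpha_n}{1+\alpha_n}.\tag{4}$$

These are elementary functions of $t$. The first ones are

$$\alpha_0=e^{-2t},\quad \alpha_1=\frac{2t}{\sinh2t},\quad \eta_1=\tanh t,\quad \eta_2=\frac{\sinh2t-2t}{\sinh2t+2t}.$$

The differences $S_n=\eta_{n-1}^2-\eta_n^2$ are positive for $n\ge1$, and $S_0=0$. On the unbounded ladder we apply the real, resonant fields

$$\Omega_n(t)=\frac{S_n}{\sqrt{(S_{n-1}+S_n)(S_n+S_{n+1})}}.\tag{5}$$

They obey Eq. (1). They depend neither on the target $M$ nor on the time at which charging stops.

With these fields the Schrödinger equation can be solved for every $\lambda\ge1$. The worst case is $\lambda=1$, and the error is exactly

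$$\epsilon_{\rm S}(M,A)=1-\prod_{n=0}^{M-1}\left(\frac{1-\alpha_n(A)}{1+\alpha_n(A)}\right)^2.\tag{6}$$

To compare this with the benchmark, let $\ell_n$ be the Taylor coefficients of $f_0$ at $t=A$. In terms of Laguerre polynomials,

$$\ell_n=(-1)^ne^{-2A}L_n^{(-1)}(4A),\qquad \Sigma=\sum_{n=0}^{M-1}\ell_n.\tag{7}$$

Our main result is that, for all $M\ge1$ and all positive $A\ge M-1$,

$$\boxed{\ \frac{2\Sigma}{2+\Sigma}\le\epsilon_*\le\epsilon_{\rm S}\le4\Sigma,\qquad \epsilon_{\rm S}\le4\,\epsilon_*\ }\tag{8}$$

One set of open-loop fields is therefore optimal within a factor of four for all these targets and durations at once. Moreover, $\epsilon_{\rm S}/\epsilon_*\to1$ when $A/M\to\infty$. In particular, for fixed $M$ and $A\to\infty$,

$$\epsilon_*\sim\epsilon_{\rm S}\sim4\,\frac{(4A)^{M-1}}{(M-1)!}\,e^{-2A}.\tag{9}$$

*Charging time –* Let $\tau_*$ be the least time needed for an error $\epsilon=e^{-L}$. For $M\ge2$, define $\xi>0$ by $(M-1)(\sinh2\xi-2\xi)=L$. Equation (8) implies that, as $L\to\infty$,

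$$\Omega_{\max}\tau_*=(M-1)\Big\{1+\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big]\sinh^2\xi\Big\},\tag{10}$$

uniformly in $M$. The fields (5) achieve the same law. Its two limits are

$$\Omega_{\max}\tau_*-M\sim\begin{cases}(3L/4)^{2/3}M^{1/3},&1\ll L\ll M,\\[2pt] L/2,&L\gg M.\end{cases}\tag{11}$$

Even a calibrated drive obeys the speed limit $d\langle n\rangle/dt\le\Omega_{\max}$, because $i[H,n]$ is unitarily equivalent to $H$. In a large battery, stability therefore adds only a relative delay of order $(L/M)^{2/3}$, and this delay is unavoidable. In the opposite limit, each further digit of accuracy costs the same time as for a single quantum.

*Finite batteries –* For a ladder that ends at level $N\ge M$, we use Eq. (5) with $S_{N+1}$ replaced by zero. There are two ways to handle the top level.

The first is to monitor it with the jump operator $\sqrt\Gamma\,|N\rangle\langle N|$ and to switch the fields off at the first click. This idea comes from damped quantum search [19]. We choose

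$$\Gamma(t)=\frac{4\eta_N\dot\eta_N}{S_N},\qquad 0\le\Gamma\le4\Omega_{\max}.\tag{12}$$

When the pulse is stretched, $\Gamma\,dt$ is kept fixed. The populations below $N$ are then exactly those of the unbounded ladder. Taking $N=M$, Eqs. (6)–(11) hold for *full* charging of a battery with $M+1$ levels. The final state, averaged over detector records, has ergotropy at least $(1-2\epsilon_{\rm S})E_M$, as one sees by swapping $|0\rangle$ and $|M\rangle$.

The second way uses no detector, so the system stays closed. For every $\kappa>0$ there are $c,A_0>0$ such that

$$\sqrt\epsilon\le\sqrt{\epsilon_{\rm S}}+e^{-cN}\qquad\text{if } A\ge A_0\text{ and }N\ge(1+\kappa)A.\tag{13}$$

For $L\ll M$, an arbitrarily small fraction of spare levels is therefore enough.

For the monitored qutrit, the fields and the error are

$$\Omega_1=\frac{\sinh2t+2t}{2\cosh t\sqrt{2t\sinh2t}},\qquad \Omega_2=\sqrt{1-\Omega_1^2},\qquad \epsilon_{\rm S}\le4(1+4A)e^{-2A}.\tag{14}$$

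The QAB fields of Ref. [4] are $\sin(\pi t/2A)$ and $\cos(\pi t/2A)$. They generate a uniform rotation in the adiabatic frame, so that

$$P_2(1)=\Big[1-\frac{\pi^2(1-\cos\Lambda)}{4\Lambda^2}\Big]^2,\qquad \Lambda^2=A^2+\frac{\pi^2}4.$$

Their error returns to $j^{-2}-\frac14j^{-4}$ whenever $\Lambda=j\pi$ with $j$ odd. Table I compares the resulting times. At $\Omega_{\max}=2\pi\times10$ MHz and $\epsilon=10^{-4}$, the QAB needs about 5 μs and Eq. (14) about 0.11 μs. The latter requires a much faster detector than the readout used in Ref. [4].

**Table I.** Duration $\Omega_{\max}\tau$ for stable full charging of a qutrit, from the closed formulas above.

| Error | QAB [4] | Spin-1 chirp [15,16] | Eq. (14), monitored |
|---|---|---|---|
| $10^{-2}$ | $>28$ | $6.7$ | $<4.5$ |
| $10^{-4}$ | $>310$ | $11.3$ | $<7.0$ |

For $M>2$ one may impose the stricter limit $\sum_n|\Omega_n|^2\le\Omega_{\max}^2$ on the total power. For every fixed $M$, the optimal time is still $\Omega_{\max}\tau_*=L/2+O(\ln L)$. The monitored process attains it after a reparametrization of time.

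*Conclusions –* We have found the optimal time for stable charging of a ladder with any number of quanta, together with explicit fields that attain it. Ancillas and feedback cannot reduce their error by more than a factor of four.

Two questions remain open. One is the exact value of $\epsilon_*$ within that factor. The other is whether the top level of a finite ladder can be filled equally fast without a detector. Our model neglects relaxation and off-resonant couplings, and its robustness concerns a scale factor common to all fields.

---

# Supplemental Material

Throughout, $m=M-1$, $\zeta=(1-z)/(1+z)$, and a dot denotes $d/dt$.

## I. The Schur parameters

For $t>0$, the function $f_0$ maps the unit disk into itself, has real coefficients, and is not a finite Blaschke product. By Schwarz's lemma the same holds for every $f_n$. Hence $\alpha_n\in(-1,1)$, and $\alpha_n$ is smooth in $t$. Define

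$$a_n=\operatorname{artanh}\alpha_n,\qquad b_n=\ln\frac{\eta_{n-1}}{\eta_n},\qquad y_n=\eta_{n-1}\eta_n,\qquad h_n=\frac{\dot\eta_n}{\eta_n}.$$

Equation (4) gives

$$b_0=0,\qquad b_n+b_{n+1}=2a_n,\qquad y_n=e^{-2\sum_{j<n}a_j},\qquad S_n=2y_n\sinh b_n.$$

### A. Time dependence

We show by induction that

$$(1+z)\dot f_n=2(1-zf_n^2)\sinh b_n-2(1-z)f_n\cosh b_n.\tag{S1}$$

The case $n=0$ is immediate. For real $z\in(-1,1)$, put $f_n=\tanh X$. Then Eq. (S1) reads $\dot X=\sinh b_n+\zeta\sinh(b_n-2X)$. At $z=0$ this gives

$$\dot a_n=\sinh b_n-\sinh b_{n+1}.\tag{S2}$$

By Eq. (3), $zf_{n+1}=\tanh Y$ with $Y=X-a_n$. Therefore

$$\dot Y=\sinh b_{n+1}-\zeta\sinh(b_{n+1}+2Y).$$

Multiplying by $(1+z)(1-z^2f_{n+1}^2)/z$ gives Eq. (S1) for $n+1$.

Summing Eq. (S2) over the index, we obtain

$$h_{n-1}+h_n=2\sinh b_n,\qquad\text{that is,}\qquad \dot y_n=S_n.\tag{S3}$$

Writing Eq. (S2) for $n$ and $n-1$ in terms of $b_n$, we also obtain

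$$\dot\alpha_n=2\sinh b_n-2\alpha_n\cosh b_n,\qquad \dot\alpha_{n-1}=2\alpha_{n-1}\cosh b_n-2\sinh b_n.\tag{S4}$$

### B. Positivity

We now prove that, for all $n\ge1$ and $t>0$,

$$0<b_n\le b_{n+1},\qquad \dot b_n\le0,\qquad \alpha_n\ge\tanh b_n,\qquad t\,h_n=n\,\alpha_n.\tag{S5}$$

In particular, $S_n$, $\alpha_n$ and $\dot\eta_n$ are positive.

Assume that $0<b_1\le\dots\le b_n$, that $\dot b_n\le0$, and that $th_{n-1}=(n-1)\alpha_{n-1}$. This holds for $n=1$, since $e^{-b_1}=\tanh t$ and $h_0=0$. The assumption implies $S_n\le1$ and $y_n\le\tanh t$.

Let $\mu>0$ solve $\dot\mu=2\mu\cosh b_n$. By Eq. (S3), $\mu/y_n$ is increasing, so $\mu=O(y_n)\to0$ as $t\to0$.

First, Eq. (S4) gives $d(\mu\alpha_n)/dt=\dot\mu\tanh b_n$. Since $|\alpha_n|<1$ and $b_n$ is nonincreasing,

$$\alpha_n(t)=\frac1{\mu(t)}\int_0^t\dot\mu\,\tanh b_n\,dt'\ge\tanh b_n(t).$$

It follows that $\dot\alpha_n\le0$ and that $b_{n+1}=2a_n-b_n\ge b_n$.

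Second, let

$$\Delta=th_n-n\alpha_n=2t\sinh b_n-(n-1)\alpha_{n-1}-n\alpha_n.$$

Using Eq. (S4) and $\dot b_n=h_{n-1}-h_n$, we find $\dot\Delta=-2\Delta\cosh b_n$. Hence $\mu\Delta$ is constant. Since $y_n|\Delta|\le tS_n+2ny_n\to0$ as $t\to0$, the constant is zero.

Third, $h_n=n\alpha_n/t$ is therefore decreasing. The function $v=\dot b_{n+1}=2h_n-2\sinh b_{n+1}$ then satisfies $\dot v\le-2v\cosh b_{n+1}$. Once $v$ is negative, it stays negative. It is negative at arbitrarily small times, because $b_{n+1}\ge b_1\to\infty$ as $t\to0$. This completes the induction.

Equations (S3) and (S5) also give

$$2t\sinh b_n=n\alpha_n+(n-1)\alpha_{n-1},\tag{S6}$$

a recurrence of alternate discrete Painlevé II type [20]. It generates all the fields from $\alpha_0=e^{-2t}$.

## II. The charging process

Put $x_n=\sqrt{S_n+S_{n+1}}$, so that $\Omega_n=S_n/(x_{n-1}x_n)$.

### A. The field constraint

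We use the standard chain-sequence estimate [22]. For any vector $c$,

$$|\langle c|H|c\rangle|\le\sum_{n\ge1}2\Omega_n|c_{n-1}c_n|\le\sum_{n\ge1}S_n\Big(\frac{|c_{n-1}|^2}{x_{n-1}^2}+\frac{|c_n|^2}{x_n^2}\Big)=\|c\|^2.$$

Thus $\|H\|\le1$. The same computation applies to a finite ladder with $x_N^2=S_N$.

### B. Exact solution

Write the amplitudes as $c_n=(-i)^n\psi_n$. The Schrödinger equation becomes

$$\dot\psi_n=\lambda(\Omega_n\psi_{n-1}-\Omega_{n+1}\psi_{n+1}),\qquad \Omega_0=0.\tag{S7}$$

We solve it by a chain of Darboux transformations in the time variable. All of them are taken at the same energy, as in the construction of Adler and Moser [21].

For $n\ge1$, let $w_n=(\dot\eta_{n-1}+\eta_n)/\eta_{n-1}$. By Eq. (S3),

$$\dot\eta_{n-1}=w_n\eta_{n-1}-\eta_n,\qquad \dot\eta_n=\eta_{n-1}-w_n\eta_n.\tag{S8}$$

Computing $\ddot\eta_n$ from the pairs $n$ and $n+1$ gives $w_n^2-\dot w_n=w_{n+1}^2+\dot w_{n+1}$. Also $w_1=\tanh t$, so $w_1^2+\dot w_1=1$.

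Let $\omega=\sqrt{\lambda^2-1}$, and define

$$\phi_0=\cos\omega t,\qquad \lambda\phi_n=w_n\phi_{n-1}-\dot\phi_{n-1}.$$

Suppose that $\ddot\phi_{n-1}=(w_n^2+\dot w_n-\lambda^2)\phi_{n-1}$, which is true for $n=1$. Differentiating the definition of $\phi_n$, we get the pair

$$\dot\phi_{n-1}=w_n\phi_{n-1}-\lambda\phi_n,\qquad \dot\phi_n=\lambda\phi_{n-1}-w_n\phi_n.\tag{S9}$$

This pair implies $\ddot\phi_n=(w_n^2-\dot w_n-\lambda^2)\phi_n$, which is the supposition for $n+1$. Hence Eq. (S9) holds for all $n\ge1$.

Let $R_n=\eta_n\dot\eta_n$. Equation (S8) gives $w_nS_n=R_{n-1}+R_n$, and the definition of $x_n$ gives $x_n\dot x_n=R_{n-1}-R_{n+1}$. Add the two expressions for $\dot\phi_n$ from Eq. (S9), with weights $S_n$ and $S_{n+1}$:

$$x_n^2\dot\phi_n=\lambda(S_n\phi_{n-1}-S_{n+1}\phi_{n+1})-x_n\dot x_n\phi_n.$$

For $n=0$ the term with $S_0=0$ is absent. Dividing by $x_n$ shows that

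$$\psi_n=x_n\phi_n\tag{S10}$$

solves Eq. (S7).

### C. The worst-case error

For $\lambda>1$, define

$$V_n=\frac{\dot\eta_n\phi_n-\eta_n\dot\phi_n}{\omega},\qquad Z_n=\eta_{n-1}\phi_n+iV_n,$$

so that $Z_0=e^{i\omega t}$. Equations (S8) and (S9) give

$$\omega V_n=\lambda\eta_n\phi_{n+1}-\eta_{n+1}\phi_n,\qquad \omega V_{n+1}=\eta_n\phi_{n+1}-\lambda\eta_{n+1}\phi_n.\tag{S11}$$

These relations combine into

$$Z_{n+1}=\frac{1-i\omega}{\lambda}\,(\eta_{n+1}\phi_n+iV_n).$$

The prefactor has modulus one, and $x_n^2=\eta_{n-1}^2-\eta_{n+1}^2>0$. Therefore

$$|Z_n|^2-|Z_{n+1}|^2=\psi_n^2,\qquad |Z_{n+1}|\ge\frac{\eta_{n+1}}{\eta_{n-1}}\,|Z_n|.\tag{S12}$$

For $\lambda=1$ we have $\phi_n=\eta_n$. Then Eq. (S12) holds with $Z_n=y_n$, and the inequality is an equality.

The first relation in Eq. (S12) shows that $\sum_n\psi_n^2\le1$. Since $\psi_0=\operatorname{sech}t\cos\omega t\to1$ as $t\to0$, the solution starts in $|0\rangle$. A solution of bounded norm is unique because $H$ is bounded. Hence Eq. (S10) is the state of the battery, and

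$$P_M(\lambda)=|Z_M|^2\ge y_M^2=P_M(1).$$

This proves Eq. (6).

## III. Optimality

### A. The coefficients $\ell_n$

Let $A\ge m$ and $\rho_n=\ell_n/\ell_{n-1}$. The identity $(1+z)^2\partial_zf_0=4Af_0$ gives

$$\rho_1=4A,\qquad (n+1)\rho_{n+1}=4A-2n-\frac{n-1}{\rho_n}.\tag{S13}$$

For $1\le n<m$, the inequality $\rho_n\ge1$ implies $(n+1)\rho_{n+1}\ge4A-3n+1\ge n+1$. Also $\rho_2<\rho_1$, and $\rho_n\le\rho_{n-1}$ implies $(n+1)\rho_{n+1}\le n\rho_n$. Thus $\rho_1\ge\dots\ge\rho_m\ge1$. The sequence $\ell_0,\dots,\ell_m$ is positive, nondecreasing and log-concave.

### B. Upper bound

Let $\sigma_n$ be the sum of the moduli of the Taylor coefficients of $f_n$ up to degree $m-n$. Then $\sigma_0=\Sigma$ and $\sigma_{m+1}=0$. Such sums, truncated at a fixed degree, are submultiplicative.

If $\sigma_n<1$, the expansion $zf_{n+1}=(f_n-\alpha_n)\sum_{k\ge0}(\alpha_nf_n)^k$ gives

$$\sigma_{n+1}\le\frac{\sigma_n-\alpha_n}{1-\alpha_n\sigma_n},\qquad\text{that is,}\qquad a_n+\operatorname{artanh}\sigma_{n+1}\le\operatorname{artanh}\sigma_n.$$

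For $\Sigma<1$ it follows that $\sum_{n\le m}a_n\le\operatorname{artanh}\Sigma$. Hence $y_M\ge(1-\Sigma)/(1+\Sigma)$, and

$$\epsilon_{\rm S}\le\frac{4\Sigma}{(1+\Sigma)^2}.\tag{S14}$$

### C. Lower bound for arbitrary protocols

We combine a continuous version of the polynomial method [23] with the duality used in Carathéodory–Fejér interpolation [18].

Consider any protocol in the benchmark class, with the controller purified. Passing to the interaction picture removes the free unitaries and preserves the assumptions on $H$. Let $\Pi$ project onto $n\ge M$. The function $P(\lambda)=\langle\Psi(\bar\lambda)|\Pi|\Psi(\lambda)\rangle$ has three properties:

1. It is entire and obeys $|P(\lambda)|\le e^{2A|\operatorname{Im}\lambda|}$, by the Dyson series and Grönwall's inequality.
2. It is even, because conjugation by $(-1)^n$ reverses the sign of $H$.
3. It is $O(\lambda^{2M})$ at the origin, because reaching level $M$ takes $M$ factors of $H$.

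By Vitali's theorem, limits of protocols retain these properties.

Since $P$ is even, we may substitute $\lambda^2=1-\zeta^2=4z/(1+z)^2$. For a protocol with error $\epsilon$, define

$$F(z)=1-\frac{2P}{2-\epsilon},\qquad G(z)=F(z)f_0(z),\qquad \delta=\frac{\epsilon}{2-\epsilon},$$

with $f_0$ taken at $t=A$.

Because $(\lambda+i\zeta)(\lambda-i\zeta)=1$, one of these factors has modulus at most one. In the disk, this gives $|\operatorname{Im}\lambda|\le\operatorname{Re}\zeta+1$. Since $|f_0|=e^{-2A\operatorname{Re}\zeta}$, the function $G$ is bounded and analytic there.

On the unit circle, except at $z=-1$, we have $\lambda^2\ge1$ and $|f_0|=1$. There $F$ is real and $|F|\le\delta$, by Eq. (2). The maximum principle for bounded functions and property 3 now give

$$|G|\le\delta\ \text{ in the disk},\qquad G=f_0+O(z^M).\tag{S15}$$

Take the polynomial $v(z)=\sum_{0\le2j\le m}v_jz^j$ with $v_j=\sqrt{\ell_{m-2j}}$. Let $\langle\cdot\rangle$ denote the mean over the unit circle. Log-concavity gives $\ell_{m-j-k}\ge v_jv_k$, so

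$$\Big(\sum_jv_j^2\Big)^2\le\sum_{j,k}\ell_{m-j-k}v_jv_k=\langle z^{-m}Gv^2\rangle\le\delta\sum_jv_j^2.$$

Hence $\delta\ge\ell_m+\ell_{m-2}+\cdots\ge\Sigma/2$, which means

$$\epsilon\ge\frac{2\Sigma}{2+\Sigma}.\tag{S16}$$

For $\Sigma<1$, the ratio of the bounds (S14) and (S16) is $(4+2\Sigma)/(1+\Sigma)^2\le4$. For $\Sigma\ge1$, we have $\epsilon_*\ge2/3$ and $\epsilon_{\rm S}\le1$. This proves Eq. (8).

### D. The sharp prefactor

Let $\theta=z^{-m}f_0$, and suppose that $q=4^me^{-2A/3}<1$. By Eq. (S15), $\langle F\theta\rangle=\ell_m$.

For $k\ge2$, the mean $\langle F\theta^k\rangle$ is the coefficient of $z^{km}$ in $Gf_0^{k-1}$. On $|z|=1/2$ we have $|f_0|\le e^{-2A/3}$, so Cauchy's estimate gives

$$|\langle F\theta^k\rangle|\le\delta q^{k-1},\qquad |\langle\theta^k\rangle|\le q^{k-1}.$$

For $0<r<1$, the Poisson kernel $K_r(\theta)=1+2\sum_{k\ge1}r^k\operatorname{Re}\theta^k$ is nonnegative on the circle. Therefore

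$$0\le\big\langle(\delta-F)K_r(\theta)+(\delta+F)K_r(-\theta)\big\rangle\le2\delta-4r\ell_m+\frac{4\delta q}{1-q}.$$

Letting $r\to1$, we obtain $\delta\ge2\ell_m(1-q)/(1+q)$.

When $A/M\to\infty$, we have $\ell_m\le q\to0$, and Eq. (S13) gives $\Sigma/\ell_m\to1$. Since $\epsilon=2\delta/(1+\delta)$, both $\epsilon_*$ and $\epsilon_{\rm S}$ are asymptotic to $4\ell_m$. For fixed $m$, Eq. (S13) gives $\ell_m\sim e^{-2A}(4A)^m/m!$. This proves Eq. (9).

## IV. The charging time

Let $m\ge1$, and let primes denote $d/dA$. The identities $f_0''=4f_0-(4z/A)\partial_zf_0$ and $f_0/\zeta=2\int_A^\infty f_0\,dA'$ give

$$\ell_m''=4g\,\ell_m,\qquad \Sigma=\frac{\ell_m}2+\int_A^\infty\ell_m\,dA',\qquad g=1-\frac mA.\tag{S17}$$

For $A=m\cosh^2\xi>m$, we have $g=\tanh^2\xi$. Define

$$I(A)=\int_m^A2\sqrt g\,dA'=m(\sinh2\xi-2\xi).$$

This function satisfies

$$\tfrac43\,mg^{3/2}\le I\le2Ag^{3/2}.\tag{S18}$$

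We use Olver's Liouville–Green theorem [24]. For positive, twice continuously differentiable $Q$, the equation $w''=Qw$ has a solution

$$w=Q^{-1/4}e^{-\int\sqrt Q}\,(1+r),\qquad |r|\le e^{\mathcal V/2}-1,\qquad \mathcal V=\int_A^\infty\big|Q^{-1/4}(Q^{-1/4})''\big|\,dA',$$

provided that $\mathcal V$ is finite.

Take $Q=4g$. Since $0<g'\le1/A$ and $g''=-2g'/A$, the integrand is at most $g^{-5/2}g'/(2A)$. Hence $\mathcal V\le1/(3Ag^{3/2})\le2/(3I)$. The decaying solution is unique up to a constant, which is fixed by the limit $A\to\infty$. We find

$$\ell_m=\frac{m^me^{-m}}{m!}\,g^{-1/4}e^{-I}(1+r),\qquad |r|\le e^{1/(3I)}-1.\tag{S19}$$

Suppose that $I\ge1$, so that $|r|<0.4$. If $\xi\ge1$, then $mg^{3/2}\ge\tanh^31$. If $\xi<1$, Eq. (S18) gives $mg^{3/2}\ge1/(2\cosh^21)$. In both cases $mg^{3/2}\le3I/4$. By Stirling's formula, $(m^me^{-m}/m!)\,g^{-3/4}$ therefore lies between $cI^{-1/2}$ and $C$. Here and below, $c$ and $C$ denote positive absolute constants.

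Insert Eq. (S19) in Eq. (S17), using $dA=dI/(2\sqrt g)$. Together with Eq. (8), this yields

$$c\,I^{-1/2}e^{-I}\le\epsilon_*\le\epsilon_{\rm S}\le C\,e^{-I}\qquad(I\ge1).\tag{S20}$$

Both errors are nonincreasing in $A$. Each therefore reaches $e^{-L}$ at a duration for which $I=L+O(\ln L)$.

The excess $A-m=m\sinh^2\xi$ is an increasing concave function of $I$ that vanishes at $I=0$. A relative change of $I$ thus produces at most the same relative change of $A-m$. This proves Eq. (10). Equation (11) follows from $I\sim\frac43m\xi^3$ for small $\xi$ and $I\sim2A$ for large $\xi$.

## V. Finite ladders

### A. Charging with a detector

Set $x_N^2=S_N$ and keep $\psi_n=x_n\phi_n$ for $n\le N$. The equations for $n<N$ are unchanged, since $\Omega_N\psi_N=S_N\phi_N/x_{N-1}$ does not depend on $x_N$.

At the top level, $x_N\dot x_N=R_{N-1}-R_N$ and $x_N^2\dot\phi_N=\lambda S_N\phi_{N-1}-(R_{N-1}+R_N)\phi_N$. Hence

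$$\dot\psi_N=\lambda\Omega_N\psi_{N-1}-\frac\Gamma2\psi_N,\qquad \Gamma=\frac{4R_N}{S_N}.\tag{S21}$$

This is the unnormalized evolution in the absence of a click. After a click, the battery remains in $|N\rangle$. The populations below $N$ therefore equal those of the unbounded ladder.

Equation (S5) gives $\Gamma\ge0$. It also gives $S_N=\dot y_N\ge\eta_{N-1}\dot\eta_N\ge R_N$, so that $\Gamma\le4$.

### B. Charging without a detector

Let $\tilde\psi$ evolve under the same fields with $\Gamma=0$. Below, $P_n$ refers to the unbounded ladder at $t=A$. The click probability $\int_0^A\Gamma\psi_N^2\,dt$ is at most $P_N$. By Duhamel's formula and the Cauchy–Schwarz inequality,

$$\|\tilde\psi(A)-\psi(A)\|\le\frac12\int_0^A\Gamma|\psi_N|\,dt\le\sqrt{AP_N}.\tag{S22}$$

To prove Eq. (13), it is enough to show that $P_N$ is exponentially small in $N$, uniformly in $\lambda\ge1$. Put $d=\kappa/4$, so that $N\ge(1+4d)A$.

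For $\lambda\le1+d$, we use an exponential weight [25]. Let $\chi_n=e^{\nu\min(n,N)}\psi_n$ on the unbounded ladder. Equation (S7) and $\|H\|\le1$ give

$$\frac d{dt}\|\chi\|^2=4\lambda\sinh\nu\sum_{n=1}^N\Omega_n\chi_{n-1}\chi_n\le2\lambda\sinh\nu\,\|\chi\|^2.$$

Choose $\nu>0$ with $(1+d)\sinh\nu\le(1+2d)\nu$. Then $P_N\le e^{-2\nu[N-(1+2d)A]}$, as required.

For $\lambda\ge1+d$, we first bound $b_n$ from below at $t=A$. Equation (S3) gives $\sum_{j=1}^n\dot y_j=1-\eta_n^2\le1$, so $ny_n\le A$. Equation (S5) gives $-\ln y_n\le2nb_n$, and also $\sinh b_{n+1}\ge h_n$. Thus

$$b_n\ge\frac{\ln(n/A)}{2n},\qquad \sinh b_{n+1}\ge\frac nA\tanh b_n.\tag{S23}$$

Let $n_0=\lceil(1+2d)A\rceil$ and $n_1=\lceil(1+3d)A\rceil$, and suppose that $\cosh b_{n_1}\le1+d$. Between $n_0$ and $n_1$, $\sinh b_n$ then grows by a factor of at least $(1+2d)/(1+d)$ per step. It starts from at least $\ln(1+2d)/(2n_0)$, and there are at least $dA-1$ steps. For large $A$ this contradicts the supposition. Hence $\cosh b_n>1+d$ for all $n\ge n_1$.

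Equation (S11) gives

$$P_{n+2}\le|Z_{n+1}|^2\le\frac{2\lambda^2}{\omega^2}\,\eta_n^2\,(\phi_n^2+\phi_{n+1}^2).$$

Consequently,

$$P_n-P_{n+2}\ge S_{n+1}(\phi_n^2+\phi_{n+1}^2)\ge\tfrac12\,(1-e^{-2b_{n+1}})(1-\lambda^{-2})\,P_{n+2}.$$

Beyond $n_1$, the probability $P_n$ therefore decays geometrically, at a rate that depends only on $d$. Since $N-n_1\ge dN/(1+4d)-1$, Eq. (13) follows.

### C. A limit on the total power

The spectrum of $H$ in Eq. (1) is symmetric about zero. Hence $\|H\|^2\le\frac12\operatorname{Tr}H^2=\sum_n|\Omega_n|^2$, and the lower bounds remain valid under a limit on the total power.

Conversely, take the monitored process with $N=M$. Divide its fields and $\Gamma$ by $(\sum_n\Omega_n^2)^{1/2}$, and slow the clock by the same factor. The error is unchanged, the total power is one, and the duration becomes $\int_0^A(\sum_n\Omega_n^2)^{1/2}dt$.

Every $\Omega_n$ is at most one. Since $\alpha_{n-1},\alpha_n\le\tanh b_{n+1}$, Eq. (S6) gives $t\sinh b_n\le n\sinh b_{n+1}$. For $n<M$ it follows that

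$$\Omega_n^2\le\frac{S_n}{S_{n+1}}\le\frac{n}{t\,y_{n+1}(t)}.$$

Because $y_{n+1}$ increases with time, the right-hand side is $O(1/t)$ for $t\ge1$. At fixed $M$, the duration is therefore at most $A+O(\ln A)$. With Eq. (9), this gives $\Omega_{\max}\tau_*=L/2+O(\ln L)$.
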